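\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\gw}[1]{\langle #1\rangle}
\newcommand{\tw}{{}^{\sigma}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
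\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lc}{lc}

\title{Specht modules and the \texorpdfstring{$\mathbb{A}^1$}{A1}-degrees of Wronski maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazelton and Levinson attached a twisted $\A^1$-degree to the Wronski map and proved that it depends only on the Galois action on the roots of the Wronskian. They computed it for $\Gr(2,4)$ and asked for its value in general. We answer this question for every Grassmannian $\Gr(d,d+m)$, every Galois action, and every field of characteristic $0$ or at least $d+m$: the degree is the Galois twist of the invariant bilinear form on a Specht module. In particular it is an explicit function of the trace form of the roots.

We then extend the computation to Wronskians with repeated roots, which gives a quadratically enriched count for osculating Schubert problems with arbitrary Schubert conditions. We also determine the untwisted $\A^1$-degree in all parities.
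\end{abstract}
\maketitle

\section{Introduction}

Quadratically enriched enumerative geometry counts the solutions of a problem over a field $k$ by a class in the Grothendieck--Witt ring $\GW(k)$. The rank of this class is the complex count, and over $\R$ its signature is a signed count of real solutions. This paper concerns the count of linear series on $\PP^1$ with prescribed ramification, that is, the fibers of the Wronski map
\[
\Wr\colon \Gr(d,d+m)\to\PP^{dm},
\]
which sends a $d$-dimensional space of polynomials of degree less than $d+m$ to its Wronskian.

Brazelton and Levinson \cite{BL} twist the orientation of this map by an equation $s$ of a divisor, the vertical domino variety. For a point $w\in\PP^{dm}(k)$ with distinct roots they obtain a \emph{twisted degree} $\deg^s(\Wr)(w)\in\GW(k)$, which for an \'etale fiber is
\[
\deg^s(\Wr)(w)=\sum_{V\in\Wr^{-1}(w)}\Tr_{k(V)/k}\gw{\Jac(V)\,s(V)}.
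\]
Their main theorem says that this class depends only on the \emph{Galois type} of $w$, the homomorphism $\sigma\colon\Gal(k^s/k)\to\Sigma_{dm}$ describing the action on the roots. They compute it for $d=m=2$, and ask for its value for general $d$, $m$, $\sigma$ and $k$.

Our first result answers this question. The Specht module $S^\lambda$ of a partition $\lambda$ of $n$ carries an invariant symmetric bilinear form $q_\lambda$ (Definition~\ref{def:q}). Given $\sigma\colon\Gal(k^s/k)\to\Sigma_n$, its \emph{twist} $\tw q_\lambda$ is the restriction of $q_\lambda$ to the $k$-subspace of $S^\lambda\otimes k^s$ fixed by all the maps $\sigma(g)\otimes g$.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:A}
Let $k$ have characteristic $0$ or at least $d+m$, and let $\lambda$ be the $d\times m$ rectangle. If $w\in\PP^{dm}(k)$ has distinct roots and Galois type $\sigma$, then
\[
\deg^s(\Wr)(w)=\tw q_\lambda\quad\text{in }\GW(k).
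\]
The same formula holds for the Wronski map on the Schubert cell of any partition $\lambda\subseteq d\times m$.
\end{theorem}

In \cite{BL} the degree is defined up to one global scalar, which we fix in Notation~\ref{not:s}. For $d,m\ge2$ the range of characteristics is the whole range in which the Wronski map is defined (Remark~\ref{rem:range}). The right-hand side can be made explicit, and it remembers much less than $\sigma$.

\begin{theorem}[See Theorem~\ref{thm:trace}]\label{thm:B}
Let $\Tr_w$ be the trace form of the \'etale algebra of roots of $w$. Put $n=|\lambda|$, $n'=\lfloor n/2\rfloor$ and $\theta_w=\gw2\big(\Tr_w-(n-2n')\gw1\big)-n'\gw1$. Then
\[
\deg^s(\Wr)(w)=\sum_{j=0}^{n'}q_{\lambda,j}\cdot{\textstyle\bigwedge^j}\theta_w,
\]
where the $q_{\lambda,j}$ are the diagonal forms \eqref{eq:qj}, whose entries are rational numbers indexed by standard Young tableaux.
\end{theorem}

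We next remove the hypothesis that the roots are distinct. The fiber over $\prod_i(t-x_i)^{n_i}$ is then a union of intersections of Schubert varieties $X_{\mu^i}(x_i)$, taken with respect to osculating flags. The twisted form degenerates on such a fiber, but its leading term still orients each intersection.

\begin{theorem}[See Theorem~\ref{thm:schubert}]\label{thm:C}
Let $Y=X^\lambda\cap X_{\mu^1}(x_1)\cap\dots\cap X_{\mu^r}(x_r)$ be an osculating Schubert problem in the cell $X^\lambda$, where $\sum|\mu^i|=|\lambda|$ and the Galois group permutes the pairs $(x_i,\mu^i)$. With the induced orientation, the $\A^1$-degree of $Y$ is the Galois twist of the natural form on the Littlewood--Richardson multiplicity space
\[
\Hom_{\Sigma_{|\mu^1|}\times\dots\times\Sigma_{|\mu^r|}}\big(S^{\mu^1}\otimes\dots\otimes S^{\mu^r},S^\lambda\big).
\]
\end{theorem}

Finally we treat the untwisted degree, taken with the standard orientation of the open cell. Its signature was found by Eremenko and Gabrielov \cite{EG}, using a theorem of White \cite{White}. Brazelton \cite{Bra} showed that it is hyperbolic when $d$ and $m$ are both even. We settle the remaining parities.

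\begin{theorem}[See Theorem~\ref{thm:untwisted}]\label{thm:D}
Let $d,m\ge2$. If $d+m$ is even, the untwisted degree is hyperbolic. If $d+m=2L+1$, then up to a global scalar its Witt class is
\[
\sum_{I\subseteq\{1,\dots,L\},\ |I|=\lfloor d/2\rfloor}\#\SYT(\nu(I))\,\Big\langle\prod_{i\in I}(-1)^i\,i\Big\rangle,
\]
where the $\nu(I)$ are the self-complementary partitions in the rectangle (Notation~\ref{not:nuI}).
\end{theorem}

Symmetric group representations have entered this subject in two ways. Levinson and Purbhoo \cite{LP} introduced the domino twist over $\R$ and proved topologically that the resulting degree is a character value $\chi^\lambda(2^a1^b)$. This is the signature of Theorem~\ref{thm:A}. Earlier, Mukhin, Tarasov and Varchenko \cite{MTV} had identified the coordinate rings of complex Schubert cells and osculating Schubert intersections with Bethe algebras of the Gaudin model. Mukhin and Tarasov \cite{MT} deduced lower bounds for the number of real solutions from the signature of a Hermitian form, which is the signature of Theorem~\ref{thm:C}. Levinson and Purbhoo note that it is unclear why the two methods give the same bounds.

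Our proof shows that both methods compute the same bilinear form. Its main input is the theorem of Karp and Purbhoo \cite{KP} that realizes Pl\"ucker coordinates in the group algebra of $\Sigma_n$. Their formulas have integer coefficients, and this lets us carry the freeness theorems of \cite{MTV} to our fields, even when the characteristic divides $n!$. Residue forms and Shapovalov forms have been compared before over $\C$, see \cite{MV,MTV2}. The new step here is Proposition~\ref{prop:key}: on the whole Schubert cell, the ratio of the invariant form to the residue form is exactly the equation of the domino variety. Theorem~\ref{thm:B} also uses Serre's theory of Witt invariants, which Brugall\'e, Rau and Wickelgren \cite{BRW} applied to counts of rational curves.

\begin{example}
The case $d=3$, $m=2$ is discussed and left open at the end of \cite{BL}. If $w$ is a sextic with discriminant $\delta\neq0$, we find in Section~\ref{sec:examples} that
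\[
\deg^s(\Wr)(w)=\gw1+\gw{6\delta}\big(\Tr_w-\gw{1,2}\big).
\]
Here the degree determines the trace form, so no coarser invariant of $w$ suffices in Theorem~\ref{thm:B}.
\end{example}

\section{Background on Specht modules}

We recall Young's seminormal form, and then assemble the twists of $q_\lambda$ into one bilinear module over the ring of symmetric polynomials.

\begin{notation}
We fix $d,m\ge1$, omitting the trivial case $d=m=1$, and put $R=\mathbb{Z}[1/(d+m-1)!]$. The field $k$ has characteristic $0$ or at least $d+m$, so it is an $R$-algebra and $2\in k^\times$. We write $\Gamma=\Gal(k^s/k)$, and $W(k)$ for the Witt ring. A class in $\GW(k)$ is determined by its rank and its image in $W(k)$.

We fix a partition $\lambda\subseteq d\times m$ of $n\ge1$. Let $\chi^\lambda$ be its character, $f^\lambda=\#\SYT(\lambda)$, and $H_\lambda=n!/f^\lambda$ the product of its hook lengths. Hook lengths are at most $d+m-1$, so $H_\lambda\in R^\times$.

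For $T\in\SYT(\lambda)$, let $c_T(i)$ be the content (column minus row) of the box containing $i$. An \emph{inversion} of $T$ is a pair $i<j$ with $i$ in a strictly lower row than $j$, and $\sgn(T)$ is $-1$ raised to the number of inversions. The tableau with no inversions is $T^\circ$.
\end{notation}

\subsection{The invariant form}

The rational Specht module has a basis $\{e_T\}$ on which $\pi=(i\ i{+}1)$ acts as follows \cite[\S6]{OV}. Put $\kappa=c_T(i+1)-c_T(i)$. If $i$ and $i+1$ share a row or a column of $T$, then $\pi e_T=\kappa^{-1}e_T=\pm e_T$. Otherwise $T'=\pi T$ is standard, and if $T'$ has more inversions than $T$, then
\begin{equation}\label{eq:seminormal}
\pi e_T=\kappa^{-1}e_T+e_{T'},\qquad \pi e_{T'}=(1-\kappa^{-2})e_T-\kappa^{-1}e_{T'}.
\end{equation}
In the second case $2\le|\kappa|\le d+m-2$, so $\kappa$ and $1-\kappa^{-2}$ are units of $R$.

\begin{definition}\label{def:q}
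Let $S^\lambda$ be the $R$-span of the $e_T$. Let $q_\lambda$ be the symmetric bilinear form for which the $e_T$ are orthogonal and
\[
q_\lambda(e_T,e_T)=\gamma_T:=\prod_{\text{inversions }(i,j)\text{ of }T}\Big(1-\frac1{(c_T(i)-c_T(j))^2}\Big).
\]
We keep the same symbols after extending scalars.
\end{definition}

By \eqref{eq:seminormal} the form is $\Sigma_n$-invariant. It is unimodular over $R$ and positive definite over $\R$.

The central idempotent $\varepsilon_\lambda=H_\lambda^{-1}\sum_\pi\chi^\lambda(\pi)\pi$ lies in $R[\Sigma_n]$. The map $\varepsilon_\lambda R[\Sigma_n]\to\End_R(S^\lambda)$ is an isomorphism, because its inverse over $\Q$, namely $\phi\mapsto H_\lambda^{-1}\sum_\pi\operatorname{tr}(\pi^{-1}\phi)\pi$, is defined over $R$. Hence $S^\lambda$ is a direct summand of $R[\Sigma_n]$. For any $R[\Sigma_n]$-module $P$, it follows that $(S^\lambda\otimes P)^{\Sigma_n}=\Hom_{\Sigma_n}(S^\lambda,P)$ is naturally a direct summand of $P$. In particular its formation commutes with base change.

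\subsection{The universal twist}

Let $k[z]=k[z_1,\dots,z_n]$ and $\Lambda=k[z]^{\Sigma_n}$. Through $w=\prod(t-z_i)$, we view $\Lambda$ as the coordinate ring of the space $\mathcal P_n$ of monic polynomials of degree $n$. Let $\delta\in\Lambda$ be the discriminant. Put
\[
M_\lambda=(S^\lambda\otimes k[z])^{\Sigma_n}.
\]
The form $q_\lambda$ extends $k[z]$-bilinearly, and on $M_\lambda$ it takes values in $\Lambda$.

Define $\alpha=\alpha(\lambda)\in\mathbb N^n$ by letting $\alpha_i+1$ be the row of $i$ in $T^\circ$. The stabilizer of the monomial $z^\alpha$ is the row group $\Sigma_\lambda$ of $T^\circ$, which fixes $e_{T^\circ}$. So we may set
\[
v_\lambda=\sum_{\pi\in\Sigma_n/\Sigma_\lambda}\pi(e_{T^\circ}\otimes z^\alpha)\in M_\lambda.
\]

\begin{lemma}\label{lem:M}\
\begin{enumerate}
\item $M_\lambda$ is a graded free $\Lambda$-module of rank $f^\lambda$. Its fiber at a separable $w\in\mathcal P_n(k)$ of Galois type $\sigma$ is isometric to $\tw q_\lambda$.
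\item The lowest nonzero graded piece of $M_\lambda$ is spanned by $v_\lambda$.
\item The coefficient of $z^{2\alpha}$ in $q_\lambda(v_\lambda,v_\lambda)$ is $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module is a graded direct summand of the free $\Lambda$-module $k[z]$, so it is free. Let $x=(x_1,\dots,x_n)$ be the roots of a separable $w$, with $gx_i=x_{\sigma(g)i}$. The group $\Sigma_n$ permutes the orderings of the roots simply transitively. So evaluation at $z=x$ is an isometry from the fiber of $M_\lambda$ at $w$, extended to $k^s$, onto $S^\lambda\otimes k^s$. This gives the rank. For $y\in M_\lambda$, invariance says that $\sigma(g)\,y(gx_1,\dots,gx_n)=y(x)$. Thus the fiber itself maps into the fixed space of the $\sigma(g)\otimes g$, and onto it by dimension.

(2) The graded pieces are obtained by base change from free $R$-modules, so we may count dimensions over $\Q$. There $S^\lambda$ first occurs in the polynomial ring in degree $\sum(i-1)\lambda_i=|\alpha|$, with multiplicity one \cite[Corollary~7.21.3 and Exercise~7.73]{Stanley}. The element $v_\lambda$ has this degree and is nonzero.

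(3) The exponents occurring in $v_\lambda$ are permutations of $\alpha$, so they have the same Euclidean length. Two of them add up to $2\alpha$ only if both equal $\alpha$. The coefficient is therefore $\gamma_{T^\circ}=1$.
\end{proof}

\section{Osculating Schubert calculus and the Bethe algebra}

We fix coordinates on a Schubert cell and make its coordinate ring act on $M_\lambda$. The main point of the section is that $M_\lambda$ is free of rank one for this action (Proposition~\ref{prop:free}).

\subsection{Schubert cells and the Wronski map}

For $\nu\subseteq d\times m$ put
\[
\ell_i(\nu)=\nu_i+d-i,\qquad D_\nu=\prod_{i<j}\big(\ell_i(\nu)-\ell_j(\nu)\big)\in R^\times.
\]
Let $\ell'_1<\ell'_2<\cdots$ be the nonnegative integers that are not among the $\ell_i(\lambda)$. The Schubert cell $X^\lambda\cong\A^n$ consists of the spaces $V$ with a basis
\[
f_i=t^{\ell_i(\lambda)}+\sum_{j\le\lambda_i}a_{ij}t^{\ell'_j},\qquad 1\le i\le d.
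\]
Its coordinate ring $A=k[a_{ij}]$ is positively graded by $\deg a_{ij}=\ell_i(\lambda)-\ell'_j$. Let $p_\nu$ be the Pl\"ucker coordinates in the monomial basis, and put
\[
P_\nu(t)=D_\lambda^{-1}\det\big(f_i^{(\ell_j(\nu))}(t)\big)\in A[t].
\]
The $P_\nu(x)$ are Pl\"ucker coordinates in the basis $(t-x)^j/j!$. They vanish unless $\nu\subseteq\lambda$, and $P_\lambda=H_\lambda$. By Cauchy--Binet, the monic Wronskian is
\begin{equation}\label{eq:wr}
\Wr(V)=P_\varnothing(t)=D_\lambda^{-1}\sum_\nu D_\nu\,p_\nu\,t^{|\nu|}.
\end{equation}

For $x\in\A^1$, the cell $X^\circ_\mu(x)$ consists of the $V$ whose orders of vanishing at $x$ are the $\ell_i(\mu)$. It has codimension $|\mu|$, and its closure $X_\mu(x)$ is cut out by the Pl\"ucker coordinates at $x$ indexed by $\nu\not\supseteq\mu$. We use the following standard facts; see \cite[\S4]{BL} for the Wronski map in our characteristics.
\begin{itemize}
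\item If $V\in X^\circ_\mu(x)$, then $\Wr(V)$ vanishes at $x$ to order exactly $|\mu|$.
\item The flags at $x$ and $\infty$ are opposite. Hence $X^\lambda$ meets $X^\circ_\mu(x)$ transversally, and only if $\mu\subseteq\lambda$.
\item The Wronski map of the Grassmannian is a finite, $\mathrm{PGL}_2$-equivariant linear projection. The variety $\overline{X^\lambda}$ has degree $f^\lambda$, and on its boundary the Wronskian has degree less than $n$. Hence $\Wr\colon X^\lambda\to\mathcal P_n$ is finite and flat of degree $f^\lambda$.
\end{itemize}

Let $\Jac\in A$ be the Jacobian of the last map, with respect to the $a_{ij}$ and the coefficients of $w$. These coordinates trivialize the relative dualizing sheaf. By duality they give a generator
\[
\tau\in\Hom_\Lambda(A,\Lambda)\cong A,
\]
and on an \'etale geometric fiber $\tau(a)=\sum_Va(V)/\Jac(V)$.

\begin{remark}\label{rem:range}
Suppose $d,m\ge2$ and the characteristic is a prime $p<d+m$. Then even the Hasse--Schmidt Wronskian used in \cite{BL} vanishes identically at some point of the Grassmannian. On the span of the $t^{\ell_i(\nu)}$ it equals $\pm(D_\nu/D_\varnothing)t^{|\nu|}$, and the integer $D_\nu/D_\varnothing$ is $\binom{d+j-1}j$ for $\nu=(j)$ and $\binom dj$ for $\nu=(1^j)$. If $p\ge d$, take $\nu=(p-d+1)$. If $p<d$ and $p\nmid d+1$, take $\nu=(1^j)$ with $j-1$ the residue of $d$ modulo $p$. If $p\mid d+1$, one of $(2)$ and $(1,1)$ works.
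\end{remark}

\subsection{Universal Pl\"ucker coordinates}

For a partition $\nu$, define
\[
\beta^\nu(t)=\sum_{\substack{C\subseteq\{1,\dots,n\}\\|C|=|\nu|}}\ \sum_{\pi\in\Sigma_C}\chi^\nu(\pi)\,\pi\prod_{i\notin C}(t-z_i)\ \in\ \mathbb Z[z,t][\Sigma_n].
\]
By the branching rule, $\beta^\nu(t)$ acts on $S^\lambda$ by zero unless $\nu\subseteq\lambda$. Also $\beta^\lambda(t)$ acts by $H_\lambda$. We quote the following result, with the signs of the $z_i$ reversed.

\begin{theorem}[{Karp--Purbhoo \cite[Theorem~1.3]{KP}}]\label{thm:KP}
Let $z\in\C^n$. The elements $\beta^\nu(t)$ commute with one another, and $\frac d{dt}\beta^\nu(t)=\sum\beta^{\nu'}(t)$, where $\nu'$ runs over the partitions obtained by adding a box to $\nu$. On any common eigenspace in $S^\lambda\otimes\C$, the eigenvalues of the $\beta^\nu(0)$ are the Pl\"ucker coordinates, in the basis $t^j/j!$, of a point of $X^\lambda(\C)$.
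\end{theorem}

Over $\C$, the freeness in the next statement is due to Mukhin, Tarasov and Varchenko \cite{MTV}, in a Schur--Weyl dual form.

\begin{proposition}\label{prop:free}
The rule $P_\nu(t)\mapsto\beta^\nu(t)$ defines a graded $\Lambda$-algebra homomorphism $A\to\End_{k[z]}(S^\lambda\otimes k[z])$. Its image consists of self-adjoint operators that commute with the diagonal action of $\Sigma_n$. The map $A\to M_\lambda$, $a\mapsto av_\lambda$, is an isomorphism.
\end{proposition}

\begin{proof}
Each $\beta^\nu(t)$ commutes with the diagonal action by its definition. It is self-adjoint because $\chi^\nu(\pi)=\chi^\nu(\pi^{-1})$.

We construct the homomorphism over $R$. Each $a_{ij}$ is a unit multiple of some $P_\nu(0)$, so the $P_\nu(0)$ generate $R[a_{ij}]$. Let $F$ be a polynomial relation among them. For real $z$, the $\beta^\nu(0)$ are commuting self-adjoint operators on a Euclidean space, so they have a common eigenbasis. By Theorem~\ref{thm:KP}, the eigenvalues on a basis vector are proportional to the values of the $P_\nu(0)$ at a point of $X^\lambda$. They are equal to these values, since both are $H_\lambda$ for $\nu=\lambda$. Hence the $\beta^\nu(0)$ satisfy $F$ for all real $z$, and so identically in $z$.

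The $P_\nu(t)$ satisfy the same differential equations as the $\beta^\nu(t)$, by the Leibniz rule for determinants. As $R\subset\Q$, Taylor's formula shows that $P_\nu(t)$ maps to $\beta^\nu(t)$. The case $\nu=\varnothing$ gives $\Lambda$-linearity. Both $P_\nu(0)$ and $\beta^\nu(0)$ have degree $n-|\nu|$, so the map is graded. We now extend scalars to $k$.

By Lemma~\ref{lem:M}(1), the $n$ elementary symmetric polynomials form a regular sequence on the finitely generated graded $A$-module $M_\lambda$. Since $A$ is a polynomial ring in $n$ variables, the Auslander--Buchsbaum formula shows that $M_\lambda$ is graded free over $A$. Both $A$ and $M_\lambda$ have rank $f^\lambda$ over $\Lambda$, so $M_\lambda$ has rank one over $A$. It is therefore generated by its lowest graded piece, which is spanned by $v_\lambda$.
\end{proof}

\subsection{Colliding roots}

\begin{notation}\label{not:local}
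Extend scalars to a field $K\supseteq k$, and let $w=\prod_{i=1}^r(t-x_i)^{n_i}$ with $x_i\in K$ distinct and $\sum n_i=n$. Split $\{1,\dots,n\}$ into consecutive blocks $B_i$ of sizes $n_i$. Put $G=\prod\Sigma_{B_i}$, and $u_j=z_j-x_i$ for $j\in B_i$. A hat denotes completion at the maximal ideal of $w$. The orderings of the roots form one $\Sigma_n$-orbit with stabilizer $G$, so
\[
\widehat\Lambda=K[[u]]^G,\qquad\widehat M_\lambda=(S^\lambda\otimes K[[u]])^G.
\]
Setting $u=0$ makes $S^\lambda\otimes K$ an $\widehat A$-module, and this action commutes with $G$.

For $\bmu=(\mu^1,\dots,\mu^r)$ with $\mu^i\subseteq\lambda$ and $|\mu^i|=n_i$, let $S[\bmu]\subseteq S^\lambda$ be the image of the idempotent $\prod\varepsilon_{\mu^i}\in R[G]$, and let
\[
Y_\bmu=X^\lambda\cap X_{\mu^1}(x_1)\cap\dots\cap X_{\mu^r}(x_r)
\]
be the scheme-theoretic intersection. Then $S^\lambda$ is the orthogonal direct sum of the $S[\bmu]$, as one checks over $\Q$. The set $\Wr^{-1}(w)$ is the disjoint union of the $Y_\bmu$.
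\end{notation}

\begin{lemma}\label{lem:support}
The ideal of $Y_\bmu$ annihilates $S[\bmu]\otimes K$.
\end{lemma}

\begin{proof}
The ideal is generated by the $P_\nu(x_i)$ with $\nu\not\supseteq\mu^i$. At $u=0$, only the subsets $C\supseteq B_i$ contribute to $\beta^\nu(x_i)$. For such $C$, the branching rule gives $\big(\sum_{\pi\in\Sigma_C}\chi^\nu(\pi)\pi\big)\varepsilon_{\mu^i}=0$ in $\Q[\Sigma_C]$, and hence in $R[\Sigma_C]$.
\end{proof}

\section{Twisted degrees of Wronski maps}

We now compare the form $q_\lambda$ on $M_\lambda\cong A$ with the residue form $\tau(ab)$, and deduce Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{The domino equation}

Following \cite{LP}, the \emph{vertical domino variety} of the cell is
\[
Z^\lambda=\bigcup_{x\in\A^1}X^\lambda\cap X_{(1,1)}(x),
\]
with its reduced structure. It is the image of $\A^1\times(X^\lambda\cap X_{(1,1)}(0))$ under translation. This map is finite, because $x$ is a root of the monic Wronskian. So $Z^\lambda$ is a divisor, possibly empty. When $\lambda$ is the rectangle, it is the restriction of the divisor used in \cite{BL}.

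\begin{proposition}\label{prop:key}
There is a generator $s$ of the ideal of $Z^\lambda$ such that
\[
q_\lambda(av_\lambda,bv_\lambda)=\tau(sab)\qquad\text{for all }a,b\in A.
\]
\end{proposition}

\begin{proof}
The map $a\mapsto q_\lambda(av_\lambda,v_\lambda)$ is $\Lambda$-linear, so it equals $a\mapsto\tau(sa)$ for a unique $s\in A$. The displayed identity follows by self-adjointness. It remains to find the divisor of $s$, and for this we may take $k$ algebraically closed.

By Lemma~\ref{lem:M}(1) the form is nondegenerate where $\delta\ne0$, so $s$ is invertible there. Since $\Wr$ is finite, every component of $\{s=0\}$ and of $Z^\lambda$ maps onto the irreducible hypersurface $\{\delta=0\}$. It therefore suffices to compare the two divisors over a polynomial $w$ with one double root $x$ and all other roots simple.

Use Notation~\ref{not:local} with $B_1=\{1,2\}$, and put $\eta=z_1-z_2$. Then $k[[u]]=\widehat\Lambda\oplus\eta\widehat\Lambda$, and $\delta$ is a unit times $\eta^2$. Let $S_\pm\subseteq S^\lambda\otimes k$ be the eigenspaces of $(1\ 2)$, and $q_\pm$ the nondegenerate restrictions of $q_\lambda$ to them. Then
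\begin{equation}\label{eq:wall}
\widehat M_\lambda=(S_+\otimes\widehat\Lambda)\oplus(S_-\otimes\eta\widehat\Lambda),\qquad\text{with form }q_+\perp\eta^2q_-.
\end{equation}

The fiber of $M_\lambda$ at $w$ is thus $S_+\oplus\eta S_-\subseteq S^\lambda\otimes k[\eta]/(\eta^2)$, and the radical of its form is $\eta S_-$. As an $A$-module the radical is $S_-$, and the quotient by it is $S_+$. By Lemma~\ref{lem:support}, these modules are supported on the disjoint subsets of $\Wr^{-1}(w)$ cut out by $X_{(1,1)}(x)$ and $X_{(2)}(x)$, respectively. On the other hand, Proposition~\ref{prop:free} identifies the fiber with the Artinian ring $\mathcal O(\Wr^{-1}(w))$, and the radical with the annihilator of $s$. So this annihilator is the product of the local factors at the points of $X_{(1,1)}(x)$. Hence $s$ vanishes at these points and at no other point of the fiber. This proves that $\{s=0\}=Z^\lambda$ as sets.

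It remains to see that $s$ vanishes simply at such a point $V\in X^\circ_{(1,1)}(x)$. The cokernel of the map $\widehat M_\lambda\to\widehat M_\lambda^\vee$ given by the form is $\widehat A/(s)$. By \eqref{eq:wall} it is killed by $\eta^2$, so $s$ divides $\delta$ in $\widehat A$. It is thus enough to show that $\delta\circ\Wr$ has nonzero differential at $V$. The differential of $\delta$ at $w$ is a nonzero multiple of evaluation at $x$, which pulls back to $dP_\varnothing(x)$. Now $P_\varnothing(x)$ is the equation of the Schubert divisor $X_{(1)}(x)$. This divisor contains $X^\circ_{(1,1)}(x)$ and is smooth along it, since the Wronski matrix has corank one there. As $X^\lambda$ is transverse to $X^\circ_{(1,1)}(x)$, the differential $dP_\varnothing(x)$ is nonzero on the tangent space of $X^\lambda$ at $V$.
\end{proof}

\begin{notation}\label{not:s}
From now on $s$ is the equation in Proposition~\ref{prop:key}. By Lemma~\ref{lem:M}(3), it is the unique equation of $Z^\lambda$ for which $z^{2\alpha}$ has coefficient $1$ in the symmetric polynomial $\tau(s)=\sum_Vs(V)/\Jac(V)$.
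\end{notation}

\subsection{The twisted degree}

On an affine space all line bundles are trivial and all units are constant. So for the rectangle, the twisted degree of \cite[\S3.3]{BL} restricts over $\mathcal P_n$ to the form $\tau(csab)$ on $A$, where $c\in k^\times$ depends on the chosen orientation and equation. We scale the equation so that $c=1$; any other choice multiplies all degrees by $\gw c$. For general $\lambda$, we likewise write $\deg^s(\Wr)(w)$ for the fiber of the form $\tau(sab)$ at $w$.

\begin{theorem}\label{thm:main}
Let $w\in\mathcal P_n(k)$ have distinct roots and Galois type $\sigma$. Then
\[
\deg^s(\Wr)(w)=\tw q_\lambda\quad\text{in }\GW(k).
\]
If $\lambda$ is the $d\times m$ rectangle, this holds for every $w\in\PP^{dm}(k)$ with distinct roots in $\PP^1$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:free} and~\ref{prop:key}, the map $a\mapsto av_\lambda$ is an isometry from $(A,\tau(sab))$ to $(M_\lambda,q_\lambda)$. Lemma~\ref{lem:M}(1) gives the first claim.

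Suppose now that $\lambda$ is the rectangle and $w$ has a simple root at $\infty$. Then $(1+\epsilon t)w$ is a $k[[\epsilon]]$-point of the complement of the discriminant. The twisted degree pulls back to a unimodular form over $k[[\epsilon]]$, which is extended from its special fiber. The generic point is a polynomial of degree $dm$ whose Galois type is induced by $\sigma$. By the first claim, $\deg^s(\Wr)(w)$ and $\tw q_\lambda$ agree over $k((\epsilon))$. The map $\GW(k)\to\GW(k((\epsilon)))$ is injective by Springer's theorem \cite[VI.1]{Lam}, so they agree over $k$.
\end{proof}

\subsection{A formula in the trace form}

Let $n'=\lfloor n/2\rfloor$. For $T\in\SYT(\lambda)$ and $1\le i\le n'$, put $\kappa_i(T)=c_T(2i)-c_T(2i-1)$. This integer is nonzero, and it is negative exactly when $2i$ lies in a lower row than $2i-1$. Let $\SYT_j(\lambda)$ be the set of $T$ with $\kappa_i(T)<0$ for $i\le j$ and $\kappa_i(T)>0$ for $i>j$. Define
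\begin{equation}\label{eq:qj}
q_{\lambda,j}=\sum_{T\in\SYT_j(\lambda)}\Big\langle\gamma_T\prod_{i=1}^{n'}\frac{|\kappa_i(T)|+1}{2|\kappa_i(T)|}\Big\rangle.
\end{equation}
All entries are units of $R$. We write $\bigwedge^j$ for the exterior power operations on $\GW(k)$.

\begin{theorem}\label{thm:trace}
For $w$ as in Theorem~\ref{thm:main}, put $\theta_w=\gw2\big(\Tr_w-(n-2n')\gw1\big)-n'\gw1$. Then
\[
\deg^s(\Wr)(w)=\sum_{j=0}^{n'}q_{\lambda,j}\cdot{\textstyle\bigwedge^j}\theta_w.
\]
\end{theorem}

\begin{proof}
Both $\tw q_\lambda$ and the right-hand side are defined for every \'etale algebra of degree $n$ over every extension $K$ of $k$. They commute with field extension and have constant rank. By a theorem of Serre \cite[Theorem~29.1]{GMS}, two such invariants have the same Witt class provided they do so on the algebras
\[
K[t]/(t^2-b_1)\times\dots\times K[t]/(t^2-b_{n'})\times K^{n-2n'}
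\]
for all $K$ and all $b_i\in K^\times$. So it suffices to treat these. The trace form of $K[t]/(t^2-b)$ is $\gw{2,2b}$, so here $\theta=\gw{b_1,\dots,b_{n'}}$.

The Galois action factors through the group generated by the transpositions $\pi_i=(2i{-}1\ \,2i)$. For $J\subseteq\{1,\dots,n'\}$, let $q_J$ be the restriction of $q_\lambda$ to the subspace on which $\pi_i$ acts by $\epsilon_i$, where $\epsilon_i=-1$ for $i\in J$ and $\epsilon_i=1$ otherwise. Twisting multiplies this subspace by $\prod_{i\in J}\sqrt{b_i}$. Hence
\[
\tw q_\lambda=\sum_Jq_J\,\Big\langle\prod_{i\in J}b_i\Big\rangle.
\]
Permuting the pairs $\{2i-1,2i\}$ shows that $q_J$ depends only on $|J|$. It remains to prove that $q_J=q_{\lambda,j}$ for $J=\{1,\dots,j\}$.

Call two tableaux equivalent if they differ by a product of the $\pi_i$. By \eqref{eq:seminormal}, the span of an equivalence class is a tensor product over $i$ of representations of $\{1,\pi_i\}$. The $i$th factor is regular if $|\kappa_i|\ge2$, and is the character with value $\kappa_i$ if $|\kappa_i|=1$. Swapping $2i-1$ and $2i$ negates $\kappa_i$ and fixes the other $\kappa_{i'}$. So the character $(\epsilon_i)$ occurs in a class at most once, and it occurs exactly when the class contains a tableau $T\in\SYT_j(\lambda)$, which is then unique. The projection of $e_T$ to this character has norm
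\[
q_\lambda\Big(\prod_i\frac{1+\epsilon_i\pi_i}2\,e_T,\ e_T\Big)=\gamma_T\prod_i\frac{1+|\kappa_i(T)|^{-1}}2.
\]
Distinct classes span orthogonal subspaces, so $q_J=q_{\lambda,j}$.
\end{proof}

\section{Degrees of osculating Schubert problems}

We turn to Wronskians with repeated roots. The form $\tau(sab)$ may degenerate on the fiber, so we orient each $Y_\bmu$ by its leading term.

Use Notation~\ref{not:local} with $K=k^s$. Fix $\bmu$, and assume that $\Gamma$ permutes the $x_i$, with $\mu^i=\mu^j$ whenever $x_i$ and $x_j$ are conjugate. Then $Y_\bmu$ descends to a finite $k$-scheme $Y$, which need not be reduced. A Schubert condition at $\infty$ is accounted for by the choice of $\lambda$. Define $\sigma\colon\Gamma\to\Sigma_n$ by letting $\sigma(g)$ map $B_i$ increasingly onto $B_j$ when $gx_i=x_j$.

Let $N=\Hom_G(\bigotimes_iS^{\mu^i},S^\lambda)$. Since each $\varepsilon_{\mu^i}$ cuts out a matrix algebra, $S[\bmu]=N\otimes\bigotimes_iS^{\mu^i}$. We embed $N$ in $S^\lambda$ by evaluating at $\bigotimes_ie_{T^\circ}$, and let $q_N$ be the restriction of $q_\lambda$. By Schur's lemma over $\Q$, the form on $S[\bmu]$ is $q_N\otimes\bigotimes_iq_{\mu^i}$, so $q_N$ is unimodular. The permutations $\sigma(g)$ preserve $N$, so the twist $\tw q_N$ is defined.

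\begin{definition}\label{def:phi}
Let $\widehat A_Y$ be the direct factor of $\widehat A$ supported on $Y_\bmu$. In this section $\alpha$ denotes the concatenation of $\alpha(\mu^1),\dots,\alpha(\mu^r)$. For $a\in\widehat A_Y$, let $\varphi(a)$ be the coefficient of $u^{2\alpha}$ in $\tau(sa)\in k^s[[u]]$.
\end{definition}

In other words, we separate the roots, sum $as/\Jac$ over the solutions that tend to $Y$, and extract one coefficient. The proof below shows that it is a coefficient in the lowest possible degree. When every $\mu^i$ is a single box, $\alpha=0$ and we recover the twisted form on the fiber.

\begin{theorem}\label{thm:schubert}
The functional $\varphi$ descends to a $k$-linear map $\mathcal O(Y)\to k$. The form $\varphi(ab)$ on $\mathcal O(Y)$ is isometric to $\tw q_N$. In particular $\varphi$ generates the dualizing module $\Hom_k(\mathcal O(Y),k)$, so it orients $Y\to\operatorname{Spec}k$, and the $\A^1$-degree of this map is $\tw q_N$.
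\end{theorem}

\begin{proof}
Let $1_Y$ be the identity element of $\widehat A_Y$. By Lemma~\ref{lem:support}, at $u=0$ it acts as the projection onto $S[\bmu]$. If $y\in1_Y\widehat M_\lambda$, the lowest-degree part of $y$ is fixed by this projection and by $G$. So it lies in $N\otimes\bigotimes_iM_{\mu^i}$, where $M_{\mu^i}$ is formed over $k^s$ in the variables $u_j$, $j\in B_i$. By Lemma~\ref{lem:M}(2),
\begin{equation}\label{eq:lc}
y=\lc(y)\otimes v_{\mu^1}\otimes\dots\otimes v_{\mu^r}+(\text{terms of degree}>|\alpha|),
\end{equation}
where $\lc(y)\in N\otimes k^s$ is the coefficient of $u^\alpha$ in $y$, possibly zero.

Comparing terms of degree $|\alpha|$ shows that $\lc$ is $\widehat A$-linear. It is surjective, since $\lc\big(1_Y(\psi\otimes\bigotimes v_{\mu^i})\big)=\psi$ for $\psi\in N\otimes k^s$. By Proposition~\ref{prop:free} and Lemma~\ref{lem:support}, the map $a\mapsto\lc(av_\lambda)$ on $\widehat A_Y$ therefore induces a surjection
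\[
\Phi\colon\mathcal O(Y_\bmu)\to N\otimes k^s.
\]
The scheme $Y_\bmu$ is the whole intersection of $\overline{X^\lambda}$ with the $X_{\mu^i}(x_i)$, because a point of this intersection has a Wronskian of degree $n$. The intersection is proper, and each of these varieties is smooth along it. So the length of $Y_\bmu$ is the intersection number. This is a Littlewood--Richardson number, and it equals the rank of $N$. Hence $\Phi$ is bijective.

By Proposition~\ref{prop:key} and \eqref{eq:lc}, for $a,b\in\widehat A_Y$ we have
\[
\tau(sab)=q_N(\Phi(a),\Phi(b))\prod_iq_{\mu^i}(v_{\mu^i},v_{\mu^i})+(\text{terms of degree}>2|\alpha|).
\]
Lemma~\ref{lem:M}(3) now gives $\varphi(ab)=q_N(\Phi(a),\Phi(b))$. Thus $\varphi$ factors through $\mathcal O(Y_\bmu)$, and $\Phi$ is an isometry.

Finally, let $g\in\Gamma$ act on $S^\lambda\otimes k^s[[u]]$ by $g$ on scalars and by $\sigma(g)$ on $S^\lambda$ and on the variables $u_j$. This sends $z_j=x_i+u_j$ to $z_{\sigma(g)j}$. So it fixes the $k$-module $M_\lambda$ pointwise and induces the usual Galois action on $\widehat M_\lambda$. It also fixes $u^\alpha$, and $1_Y$ is Galois invariant. Hence $\Phi(ga)=(\sigma(g)\otimes g)\Phi(a)$. Taking invariants proves the theorem.
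\end{proof}

\section{Untwisted degrees of Wronski maps}

The form $\tau(ab)$ is unimodular on the affine space $\mathcal P_n$. So there is a class $U_\lambda\in\GW(k)$ of rank $f^\lambda$, the \emph{untwisted degree}, that gives its fiber at every point over every extension of $k$ (see \cite[\S2.4]{BL}). We compute it on fibers with widely separated roots. Such fibers were labeled by tableaux, in characteristic zero, by Eremenko--Gabrielov \cite{EG} and Purbhoo \cite{Pur}. The former found the sign of the Jacobian at each point, and we need its leading term.

\subsection{The Jacobian at a tableau}

For $T\in\SYT(\lambda)$, let $T_l$ be the shape formed by the entries $1,\dots,l$. Put $h_l=i+j-1$, where $(i,j)$ is the box containing $l$. Let $K\supseteq k$ be a Henselian valued field whose valuation is trivial on $k$. We write $a\sim b$ if $a/b$ is $1$ modulo the maximal ideal, in which case $\gw a=\gw b$.

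\begin{lemma}\label{lem:jac}
Let $\zeta_1,\dots,\zeta_n\in K^\times$ satisfy $\val\zeta_1>\dots>\val\zeta_n$. The fiber over $\prod(t+\zeta_l)$ consists of $K$-points $V_T$, one for each $T\in\SYT(\lambda)$. The shape $T_l$ is the unique partition $\nu$ of $l$ minimizing $\val p_\nu(V_T)$, and
\[
\Jac(V_T)\sim\pm\sgn(T)\prod_{l=1}^n\zeta_l^{\,l-h_l}\Big(\frac{D_{T_{l-1}}}{D_{T_l}}\Big)^{h_l},
\]
where the sign $\pm$ does not depend on $T$.
\end{lemma}

\begin{proof}
We use the usual factorization coordinates. Let $F_{ij}$ send $t^{d+j-i-1}$ to $t^{d+j-i}$ and all other monomials to zero. Starting from the span of $1,\dots,t^{d-1}$, apply $1+y_{ij}F_{ij}$ for the boxes $(i,j)$ of $\lambda$ in reading order, with all $y_{ij}\ne0$. Each step passes from a cell to the cell with the box $(i,j)$ added. If $b$ and $a$ are the coordinates before and after the step, and $y=y_{ij}$, row reduction gives
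\[
a_{ij}=\frac1y,\qquad a_{ij'}=\frac{b_{ij'}}y,\qquad a_{i'j}=-\frac{b_{i'j}}y,\qquad a_{i'j'}=b_{i'j'}-\frac{b_{i'j}b_{ij'}}y
\]
for $i'<i$ and $j'<j$. The other coordinates are unchanged. This step has Jacobian $\pm y^{-i-j}$, so on $X^\lambda$
\begin{equation}\label{eq:vol}
\bigwedge da_{ij}=\pm\prod y_{ij}^{-(i+j-1)}\bigwedge d\log y_{ij}.
\end{equation}
On Pl\"ucker vectors, $F_{ij}$ adds a box of content $j-i$ when this is possible. So for $\nu\subseteq\lambda$ we have $p_\nu/p_\varnothing=\sum_C\prod_{(i,j)\in C}y_{ij}$, summed over some family of distinct subsets $C\subseteq\lambda$. Each $C$ has the same multiset of contents as $\nu$, and $\nu$ itself is one of them.

Let $w_l$ be the coefficient of $t^l$ in the monic Wronskian. By \eqref{eq:wr}, the fiber is given by
\[
\frac{w_l}{w_0}=\sum_{|\nu|=l}\frac{D_\nu\,p_\nu}{D_\varnothing\,p_\varnothing}=e_l(\zeta_1^{-1},\dots,\zeta_n^{-1}),\qquad1\le l\le n,
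\]
where $e_l$ is the elementary symmetric polynomial. Fix $T$. Write the variable of the box containing $l$ as $\xi_l/\zeta_l$, and multiply the $l$th equation by $\zeta_1\cdots\zeta_l$. Every set $C\ne T_l$ of size $l$ then has a coefficient of positive valuation. A partition is determined by its contents, so the equations reduce modulo the maximal ideal to
\[
(D_{T_l}/D_\varnothing)\,\xi_1\cdots\xi_l=1.
\]
This system has a simple solution, which lifts by Hensel's lemma to a point $V_T$ with $\xi_l\sim D_{T_{l-1}}/D_{T_l}$. The same estimate gives the claim about $\val p_\nu$. So the $f^\lambda$ points $V_T$ are distinct and fill the fiber.

The reduced equations also show that, at $V_T$,
\[
\bigwedge_{l=0}^{n-1}d\log w_l=\pm\bigwedge_{l=1}^nd\log\frac{w_l}{w_0}\sim\pm\bigwedge_{l=1}^nd\log\xi_l=\pm\sgn(T)\bigwedge d\log y_{ij}.
\]
Since $\prod_{l<n}w_l\sim\prod_l\zeta_l^{\,l}$, dividing by \eqref{eq:vol} gives the formula.
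\end{proof}

\subsection{The degree}

\begin{notation}\label{not:nuI}
Following Sj\"ostrand \cite{Sjo}, we call $T$ a \emph{chess tableau} if $h_l\equiv l\pmod2$ for all $l$. Suppose $d+m=2L+1$, and let $I\subseteq\{1,\dots,L\}$ have $\lfloor d/2\rfloor$ elements. Then $\nu(I)$ denotes the partition whose exponents $\ell_1,\dots,\ell_d$ are the numbers $L\pm i$ for $i\in I$, together with $L$ if $d$ is odd. These are exactly the partitions equal to their complement in the rectangle.
\end{notation}

\begin{theorem}\label{thm:untwisted}
Each of the following holds in $W(k)$, up to multiplication by a single class $\gw c$.
\begin{enumerate}
\item For any $\lambda$, we have $U_\lambda=\sum_{T\text{ chess}}\big\langle\sgn(T)\prod_lD_{T_l}\big\rangle$.
\item If $\lambda=d\times m$ with $d+m$ even and $d,m\ge2$, then $U_\lambda=0$.
\item If $\lambda=d\times m$ with $d+m$ odd, then $U_\lambda=\sum_If^{\nu(I)}\big\langle\prod_{i\in I}(-1)^ii\big\rangle$.
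\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take $K=k((\zeta_n))\cdots((\zeta_1))$ with its lexicographic valuation. By Springer's theorem, $W(K)$ is a free $W(k)$-module on the classes of the squarefree monomials in the $\zeta_l$. We have $U_\lambda=\sum_T\gw{\Jac(V_T)}$ in $W(K)$. By Lemma~\ref{lem:jac}, the terms contributing to the monomial $1$ are those of the chess tableaux. For these, $\prod_{l\text{ odd}}D_{T_{l-1}}/D_{T_l}$ equals $\prod_lD_{T_l}$ up to squares and a constant. This proves (1).

Now let $\lambda$ be the rectangle. Take $K=k((\epsilon))$ and $\zeta_l=\epsilon^{n+1-2l}$. The involution $\iota\colon t\mapsto1/t$ preserves the fiber, and up to sign it exchanges the Pl\"ucker coordinates of complementary partitions. So $\iota V_T=V_{T^*}$, where $T^*_l$ is the complement of $T_{n-l}$. We claim that
\begin{equation}\label{eq:fixed}
U_\lambda=\gw{c_1}\sum_{T=T^*}\gw{\Jac(V_T)}\quad\text{in }W(K),\text{ for some }c_1\in K^\times.
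\end{equation}

To prove this, we pass to the coordinate $(1+t)/(1-t)$ on $\PP^1$. The roots stay finite, and $\iota$ becomes $t\mapsto-t$. This change multiplies all Jacobians on the fiber by one common factor. Indeed, $\Jac$ is the equation of the $\mathrm{PGL}_2$-invariant ramification divisor divided by a power of $p_\lambda$, and $p_\lambda$ is a linear form in the homogeneous coefficients of the Wronskian.

The new monic Wronskian satisfies $w(-t)=(-1)^nw(t)$. So if $\omega^2=-1$, then $\omega^{-n}w(\omega t)$ is a $K$-point of $\mathcal P_n$, and we may compute $U_\lambda$ on its fiber. This fiber consists of the spaces $V(\omega t)$ for $V\in\Wr^{-1}(w)$. As $\Jac$ is homogeneous, say of degree $e$, the Jacobian at $V(\omega t)$ is $\omega^{-e}\Jac(V)$. Likewise $\Jac(\iota V)=(-1)^e\Jac(V)$.

Suppose $\iota V\ne V$. If $\omega\in K$, the pair contributes a form $\gw{a,\pm a}$, which is hyperbolic. If $\omega\notin K$, the two points are conjugate and contribute $\Tr_{K(\omega)/K}\gw{\omega^{-e}a}$ with $a\in K^\times$. This binary form is isotropic, hence hyperbolic. Suppose instead $\iota V=V$. Then $e$ is even, and $V(\omega t)$ is a $K$-point contributing $\gw{(-1)^{e/2}\Jac(V)}$. This proves \eqref{eq:fixed}.

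For $T=T^*$ we have $h_{n+1-l}=d+m-h_l$ and $D_{T_{n-l}}=D_{T_l}$. Also $\zeta_{n+1-l}=\zeta_l^{-1}$. So for $l\le n/2$, the factors $l$ and $n+1-l$ in Lemma~\ref{lem:jac} multiply, up to squares, to $\zeta_l^{\,n+1+d+m}(D_{T_{l-1}}/D_{T_l})^{d+m}$. If $n$ is odd, the middle factor is $1$. The product telescopes. We apply the ring homomorphism $W(K)\to W(k)$ that takes leading coefficients, and obtain
\[
U_\lambda=\gw c\sum_{T=T^*}\big\langle\sgn(T)\,D_{T_{\lfloor n/2\rfloor}}^{\,d+m}\big\rangle\quad\text{in }W(k).
\]

If $d+m$ is even, this is $\gw c$ times the integer $\sum_{T=T^*}\sgn(T)$, which does not depend on $k$. Taking $k=\R$ shows that the integer is, up to sign, the degree of the real Wronski map. That degree is zero for $d,m\ge2$ with $d+m$ even \cite{EG,White}. This proves (2).

If $d+m$ is odd, then $n$ is even, and a tableau $T=T^*$ amounts to a standard tableau of some self-complementary shape $T_{n/2}=\nu(I)$. By the symmetry of the exponents, $D_{\nu(I)}$ is $\prod_{i\in I}2i$ times a square. The reading word of $T$ is a permutation commuting with $l\mapsto n+1-l$. Its sign is therefore $(-1)^b$, where $b$ is the number of boxes of $\nu(I)$ in the second half of the reading order. Raising one element of $I$ by $1$ replaces one box of $\nu(I)$ by its antipode, which changes $b$ by $1$. So $\sgn(T)=\pm\prod_{i\in I}(-1)^i$, with a sign independent of $T$. This proves (3).
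\end{proof}

\section{Examples}\label{sec:examples}

We evaluate the formulas over real and finite fields, and then for some small Grassmannians.

\subsection{Real and finite fields}

Over $\R$ the form $q_\lambda$ is positive definite, and twisting negates it on the $(-1)$-eigenspace of complex conjugation. So if $w$ has $a$ conjugate pairs of roots and $b$ real roots, the signature is $\chi^\lambda(2^a1^b)$, as in \cite{LP}. In Theorem~\ref{thm:schubert} the signature is likewise the trace of conjugation on $N$, whose absolute value is the bound of \cite{MT}.

Let $f_-$ be the number of $T\in\SYT(\lambda)$ with $2$ in the first column. The determinant of the representation $S^\lambda$ is $\sgn^{f_-}$, so $\tw q_\lambda$ has determinant $\delta(w)^{f_-}\prod_T\gamma_T$. Forms over a finite field are classified by rank and determinant, so there
\[
\deg^s(\Wr)(w)=(f^\lambda-1)\gw1+\Big\langle\delta(w)^{f_-}\prod_T\gamma_T\Big\rangle.
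\]

\subsection{The Grassmannian \texorpdfstring{$\Gr(2,4)$}{Gr(2,4)}}

For $\lambda=(2,2)$ the forms $q_{\lambda,0},q_{\lambda,1},q_{\lambda,2}$ are $\gw1,0,\gw3$. Serre's theorem gives $\bigwedge^2\theta_w=\gw\delta$, so the twisted degree is $\gw{1,3\delta}$.

Let $\tilde s$ be the equation used in \cite[\S6.1]{BL}. For $w=t^4+w_3t^3+w_2t^2+w_1t+w_0$, the local degrees computed there give $\tau(\tilde s)=(w_2^2-3w_1w_3+12w_0)/108$. So $\tilde s=s/108$ by Notation~\ref{not:s}. We recover their answer $\gw3\gw{1,3\delta}=\gw{3,\delta}$.

\subsection{The Grassmannian \texorpdfstring{$\Gr(3,5)$}{Gr(3,5)}}

For $\lambda=(2,2,2)$ the sets $\SYT_j(\lambda)$ are as follows, with tableaux written row by row.
\begin{center}
\begin{tabular}{|r|cccc|}
\hline
$j$ & $0$ & $1$ & $2$ & $3$\\
\hline
$\SYT_j(\lambda)$ & $12/34/56$ & none & $13/24/56$ & $13/25/46$\\
$q_{\lambda,j}$ & $\gw1$ & $0$ & $\gw3$ & $\gw6$\\
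\hline
\end{tabular}
\end{center}
Serre's theorem gives $\bigwedge^3\theta_w=\gw\delta$ and $\bigwedge^2\theta_w=\gw\delta\theta_w$. Using $\gw{2,2}=\gw{1,1}$, we get
\[
\deg^s(\Wr)(w)=\gw1+\gw{3\delta}\theta_w+\gw{6\delta}=\gw1+\gw{6\delta}\big(\Tr_w-\gw{1,2}\big).
\]
This class has determinant $2\delta$, so it determines $\gw\delta$ and then $\Tr_w$. For a real sextic with $6$, $4$, $2$ or $0$ real roots, its signature is $5$, $-1$, $1$ or $3$.

\subsection{An untwisted degree}

For $d=2$ and $m=5$, the shapes $\nu(I)$ are $(3,2)$, $(4,1)$ and $(5)$. Theorem~\ref{thm:untwisted}(3) gives the Witt class $5\gw{-1}+4\gw2+\gw{-3}=\gw{-1,-3}$. So up to a scalar, the untwisted degree for $\Gr(2,7)$ is $\gw{1,3}+20\gw{1,-1}$. Over $\Q$, no rescaling makes this a sum of copies of $\gw1$ and $\gw{-1}$.

\end{document}
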